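# A short proof of propagation of chaos for singular particle systems with fractional noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galeati, Lê and Mayorcas proved strong well-posedness, and propagation of chaos at rate $N^{-1/2}$, for particles driven by fractional Brownian motions and interacting through a possibly distributional kernel. We give a short proof of their theorem in its full parameter range. One first-order averaging estimate gives the a priori bound, and Young's Riemann-sum argument in $L^m$ then gives stability. The same argument covers both signs of the regularity exponent, and both the particle system and its limit.

## 1. The theorem

### Setting

Fix $T>0$, $H\in(0,\infty)\setminus\mathbb N$, $q\in(1,2]$ and $\alpha<1$. With $1/q+1/q'=1$, assume
$$\varepsilon:=\frac1{q'}-(1-\alpha)H>0,\qquad\text{that is,}\qquad \alpha>1-\frac1{Hq'}.\tag{1}$$
Note that $\varepsilon<1/2$.

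Write $B^\beta=B^\beta_{\infty,\infty}(\mathbb R^{2d})$. For an interval $I\subset[0,T]$, put
$$|h|_{\beta,I}=\Big(\int_I\|h_r\|_{B^\beta}^q\,dr\Big)^{1/q},\qquad |h|_\beta=|h|_{\beta,[0,T]}.$$
*Smooth* means of class $C_b^\infty([0,T]\times\mathbb R^{2d})$. Let $\mathcal K^\alpha$ be the closure of the smooth $\mathbb R^d$-valued kernels under $|\cdot|_\alpha$. By mollification, every $b\in L^q([0,T];B^\alpha)$ belongs to $\mathcal K^{\alpha'}$ for all $\alpha'<\alpha$. Since (1) is an open condition, it suffices to treat $b\in\mathcal K^\alpha$. The same reduction is made in [GLM].

We work on a filtered probability space $(\Omega,(\mathcal F_t),\mathbb P)$. The noises are fractional Brownian motions in $\mathbb R^d$ of index $H$. They have the Volterra form $W^i_t=\int_0^tK_H(t,u)\,dw^i_u$, where the $w^i$ jointly form a standard $(\mathcal F_t)$-Brownian motion. Indices $H>1$ are obtained by repeated integration in time. Initial data are $\mathcal F_0$-measurable and need not have any moments.

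Write $\|\cdot\|_m$ for the $L^m(\Omega)$ norm, with $m\ge2$. For a process $Z$ and an interval $J=[u,r]$, put
$$Z_J=Z_r-Z_u,\qquad \|Z\|_*=\big\|\sup_{t\le T}|Z_t|\big\|_m .$$

Consider continuous adapted processes $X^i=X^i_0+\theta^i+W^i$. For the particle system (P), $i=1,\dots,N$. For the McKean–Vlasov equation (MV), there is a single index $i$. For smooth $h$, the drift is
$$D^i_t(h,X)=\frac1{N-1}\sum_{j\ne i}\int_0^t h_r(X^i_r,X^j_r)\,dr,\tag{P}$$
$$D^i_t(h,X)=\int_0^t\!\!\int h_r(X^i_r,y)\,\mathrm{Law}(X^i_r)(dy)\,dr.\tag{MV}$$
In both cases the *residual* is $R^i(h,X)=\theta^i-D^i(h,X)$.

**Definition.** $X$ is a *solution* with kernel $b$ if there are smooth $b^n$ with $|b^n-b|_\alpha\to0$ such that $R^i_t(b^n,X)\to0$ in probability for all $i,t$. It is an *$m$-solution* if, in addition, $\sum_{J\in\pi}\|\theta^i_J\|_m^2$ is bounded over all partitions $\pi$ of $[0,T]$. It is *strong* if it is adapted to the completed filtration of the initial data and the noise.

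**Theorem.** *Assume (1). Let $b\in\mathcal K^\alpha$ with $|b|_\alpha<M$, and let $m\in[2,\infty)$. The following hold with constants $C=C(d,T,H,q,\alpha,m,M)$.*

**(i)** *For all $N\ge2$ and all initial data, (P) has a strong solution, which is an $m$-solution for every $m$. Pathwise uniqueness holds among $2$-solutions.*

**(ii)** *The same is true for (MV).*

**(iii)** *Let the $X_0^i$ be i.i.d. Let $(X^{i;N})_{i\le N}$ solve (P), and let $\bar X^i$ solve (MV) with data $(X^i_0,W^i)$. Then*
$$\max_{i\le N}\|X^{i;N}-\bar X^i\|_*\le CN^{-1/2}.$$

**(iv)** *In the setting of (iii), let $\mu^N_t=\frac1N\sum_i\delta_{X^{i;N}_t}$ and $\bar\mu_t=\mathrm{Law}(\bar X^1_t)$. For all $\varphi\in W^{1,\infty}(\mathbb R^d)$,*
$$\|\langle\varphi,\mu^N-\bar\mu\rangle\|_*\le C\|\varphi\|_{W^{1,\infty}}N^{-1/2}.$$

**(v)** *The solutions in (i) and (ii) satisfy, for all smooth $h$ and all intervals $J$,*
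$$\|R^i(h,X)_J\|_m\le C|J|^\varepsilon|b-h|_{\alpha-1,J}.\tag{2}$$
*If $\tilde X$ is the solution with the same noise and a kernel $\tilde b\in\mathcal K^\alpha$ with $|\tilde b|_\alpha<M$, then*
$$\max_i\|X^i-\tilde X^i\|_*\le C\big(\max_i\|X^i_0-\tilde X^i_0\|_m+|b-\tilde b|_{\alpha-1}\big).\tag{3}$$

Jensen's inequality extends (iii) and (iv) to $1\le m<2$. The theorem contains [GLM, Theorem 1.1], with the notions of solution and uniqueness specified in Section 4 of that paper:

- **Distributional kernels.** In [GLM], the drifts must converge uniformly in time. Uniqueness is proved when $\theta^i$ has finite $\kappa$-variation in $L^2$, where $1/\kappa=\varepsilon+1/q$. Since $\kappa<2$, these are $2$-solutions. Conversely, (2) and (5) below give uniform convergence for our solutions, along every approximating sequence. Taking $h=0$ in (2) and using Hölder's inequality gives finite $\kappa$-variation in every $L^m$.
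- **Continuous kernels.** Suppose $\alpha>0$, or $\alpha=0$ and $b\in L^q([0,T];BUC)$. Then the $b^n$ can be chosen to converge also in $L^1([0,T];L^\infty)$. Our solutions are therefore classical. Every classical solution is a $2$-solution, because $|\theta^i_J|\le\int_J\|b_r\|_\infty\,dr$. So uniqueness is unconditional in this case.

### Previous work and what is new

For a single equation, well-posedness for $\alpha>1-1/(2H)$ is due to Catellier and Gubinelli [CG] when $H<1$, and to Gerencsér [Ge] when $H>1$. The range (1) is due to Galeati and Gerencsér [GG]. Singular McKean–Vlasov equations are studied in [GHM, GG, AGRT]. Han [Ha] proved entropic propagation of chaos on short time intervals for function-valued kernels. The theorem above, apart from the larger uniqueness class, is due to Galeati, Lê and Mayorcas [GLM]. I know of no other proof of it.

The contribution here is the proof. It differs from that of [GLM] as follows.

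| Step | In [GLM] | Here |
|---|---|---|
| Singular integrals | Two stochastic sewing lemmas and three integral estimates, one using a four-point Taylor bound | One first-order computation (Lemma 1) |
| A priori bound | An exponent bootstrap for $\alpha>0$, and a further sewing argument for $\alpha<0$ | One absorption argument (Lemma 2) |
| Stability | An asymmetric comparison, a rough Grönwall lemma, and a Kolmogorov criterion with controls | Riemann sums (Lemma 3) |
| Limit equation | Bounds transferred from the particles by classical propagation of chaos | The same three lemmas |
| Part (iv) | Fractional Sobolev regularity and martingale type 2 | Scalar increments |

The key point is that Lemma 2 applies to *every* solution in the uniqueness class, and not only to limits of smooth ones. The segment between any two solutions then obeys the same a priori bound, so we may simply linearise.

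Several ideas are borrowed. The dyadic martingale decomposition in Lemma 1 is the mechanism behind Lê's stochastic sewing lemma [Le]. Conditioning with a lag, and measuring $\theta$ by its forecast error, come from [Ge, GG]. Linearising along a segment is used in [Le, GG]. Using conditional moments to run Young's argument [Yo] in $L^m$ follows [FHL, BLM]. The coupling is Sznitman's [Sz]. Its use with singular kernels, and the passage to pairs in $\mathbb R^{2d}$, are as in [GLM].

## 2. Tools and notation

Write $\mathbb E_u=\mathbb E[\,\cdot\,|\mathcal F_u]$. The *forecast error* of $Z$ on $J=[u,r]$ is
$$Z^\circ_J=Z_r-\mathbb E_uZ_r .$$
Let $G_v$ denote convolution with the Gaussian law $\mathcal N(0,v\,\mathrm{Id})$. We use three classical facts.

**(N) Local nondeterminism** ([Pi, Lemma 7.1], [Ge, Proposition 2.1]). The variable $W^\circ_{[u,r]}$ is independent of $\mathcal F_u$ and has law $\mathcal N(0,\sigma^2_{u,r}\mathrm{Id})$, where
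$$c(r-u)^H\le\sigma_{u,r}\le C(r-u)^H .$$

**(H) Heat kernel bounds** ([BCD, Chapter 2]). For $\beta<0$ and $v>0$ in a bounded range, $\|G_vf\|_\infty\le Cv^{\beta/2}\|f\|_{B^\beta}$. For every $\beta$, $\|\nabla f\|_{B^{\beta-1}}\le C\|f\|_{B^\beta}$. Hence $\|\nabla G_vf\|_\infty\le Cv^{(\beta-1)/2}\|f\|_{B^\beta}$ for all $\beta<1$.

**(B) Burkholder's inequality** ([Bu], combined with Minkowski's inequality). Martingale differences $\xi_j$ satisfy $\|\sum_j\xi_j\|_m\le C(\sum_j\|\xi_j\|_m^2)^{1/2}$ for $m\ge2$.

Define the conditional norm
$$\|\zeta\|_{m|u}=\big\|\mathbb E_u|\zeta|^m\big\|_\infty^{1/m}=\sup_{\Gamma\in\mathcal F_u,\ \mathbb P(\Gamma)>0}\|\zeta\|_{L^m(\mathbb P(\cdot|\Gamma))}.$$
It dominates $\|\zeta\|_m$ and is nondecreasing in $u$.

For a nonnegative function $\phi$ of intervals, let
$$\operatorname{var}_I\phi(J)=\sup\Big(\sum_k\phi(J_k)^2\Big)^{1/2},$$
where the supremum is over finite families of non-overlapping intervals $J_k\subset I$. Since $q\le2$,
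$$\operatorname{var}_I|h|_{\beta,J}\le|h|_{\beta,I}.\tag{4}$$
We use three seminorms:
$$U_I(\theta)=\operatorname{var}_I\|\theta^\circ_J\|_m,\qquad V_I(\theta)=\operatorname{var}_I\frac{\|\theta^\circ_J\|_{m|\min J}}{|J|^H},\qquad [Z]_I=\operatorname{var}_I\frac{\|Z_J\|_m}{|J|^\varepsilon}.$$
Put $[Z]=[Z]_{[0,T]}$.

Let $\pi_k(I)$ be the partition of $I=[s,t]$ into $2^k$ equal intervals. For a dyadic point $r$, the interval $[s,r]$ is a union of at most one interval from each $\pi_k(I)$. Thus, for continuous $Z$ and $m\ge2$,
$$\Big\|\sup_{r\in I}|Z_r-Z_s|\Big\|_m\le\sum_{k\ge0}\Big(\sum_{J\in\pi_k(I)}\|Z_J\|_m^m\Big)^{1/m}\le C|I|^\varepsilon[Z]_I.\tag{5}$$

## 3. The averaging estimate

**Lemma 1.** *Let $X=X_0+\theta+W$ take values in $\mathbb R^{2d}$. Assume that $W$ is a fractional Brownian motion satisfying (N), and that $\theta$ is continuous, adapted and bounded in $L^m$. Let $h$ be smooth, $I=[s,t]$ and $A=\int_Ih_r(X_r)\,dr$. Then*

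**(a)** $\ \|A-\mathbb E_sA\|_m\le C_0|I|^\varepsilon|h|_{\alpha,I}\,\big(|I|^H+U_I(\theta)\big)$,

**(b)** $\ \|A\|_{m|s}\le C_0|I|^\varepsilon|h|_{\alpha-1,I}\,\big(1+V_I(\theta)\big)$,

*where $C_0=C_0(d,T,H,q,\alpha,m)$. Part (a) also holds with both sides computed under $\mathbb P(\cdot|\Gamma)$, for any $\Gamma\in\mathcal F_s$ of positive probability.*

**Proof.** For $u\ge s$, conditioning on $\Gamma\in\mathcal F_s$ changes neither $\mathbb E_u$ nor (N). We compute all $L^m$ norms under an arbitrary such conditioned measure. For (b), we take the supremum over $\Gamma$ at the end.

Write $\mathbb E_uX_r=X_0+\mathbb E_u(\theta_r+W_r)$. For $s\le u<r$, approximate $h_r(X_r)$ by
$$F(u,r)=(G_{\sigma^2_{u,r}}h_r)(\mathbb E_uX_r)=\mathbb E_u\,h_r\big(\mathbb E_uX_r+W^\circ_{[u,r]}\big).$$

*One update.* Let $u\le v<r$, and put
$$f=G_{\sigma^2_{v,r}}h_r,\qquad y=\mathbb E_uX_r,\qquad \Delta=\mathbb E_vW^\circ_{[u,r]}.$$
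Since $W^\circ_{[u,r]}=\Delta+W^\circ_{[v,r]}$, conditioning first on $\mathcal F_v$ gives $F(u,r)=\mathbb E_uf(y+\Delta)$. Also $F(v,r)=f(y+\Delta+\mathbb E_v\theta^\circ_{[u,r]})$. Hence $F(v,r)-F(u,r)=\xi+\eta$, where
$$\xi=f(y+\Delta)-\mathbb E_uf(y+\Delta),\qquad \eta=f(y+\Delta+\mathbb E_v\theta^\circ_{[u,r]})-f(y+\Delta).$$
Both terms vanish if $u=v$. The term $\xi$ is $\mathcal F_v$-measurable and $\mathbb E_u\xi=0$. Moreover $\|\xi\|_m\le2\|f(y+\Delta)-f(y)\|_m$, so
$$\|\xi\|_m\le C\|\nabla f\|_\infty(r-u)^H,\qquad \|\eta\|_m\le\|\nabla f\|_\infty\|\theta^\circ_{[u,r]}\|_m.\tag{6}$$

*Dyadic updates.* For $k\ge0$, let $\tau=2^{-k}|I|$. Put $t_j=s+j\tau$ for $j\ge0$, and $t_{-1}=s$. Define
$$u_k(r)=t_{j-1}\ \text{ for } r\in[t_j,t_{j+1}),\qquad A_k=\int_IF(u_k(r),r)\,dr .$$
Then $u_0=s$, $u_k\le u_{k+1}$ and $r-u_k(r)\le2\tau$. Moreover $r-u_{k+1}(r)\ge\tau/2$ whenever $u_{k+1}(r)\neq u_k(r)$. Since $X$ is continuous and adapted, martingale convergence gives $\mathbb E_{u_k(r)}X_r\to X_r$ almost surely. So $A_k\to A$ in $L^m$ by bounded convergence.

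Fix $\beta\in\{\alpha,\alpha-1\}$. For $0\le j<2^k$, set
$$a_j=\tau^{(\beta-1)H}\int_{t_j}^{t_{j+1}}\|h_r\|_{B^\beta}\,dr,\qquad e_j=\sup_{t_j<r\le t_{j+1}}\|\theta^\circ_{[t_{j-1},r]}\|_m .$$
Apply the update with $u=u_k(r)$ and $v=u_{k+1}(r)$, and integrate over $[t_j,t_{j+1})$. By (6), (N) and (H),
$$A_{k+1}-A_k=\sum_j(\xi_j+\eta_j),\qquad \|\xi_j\|_m\le Ca_j\tau^H,\qquad\|\eta_j\|_m\le Ca_je_j .$$
Here $\xi_j$ is $\mathcal F_{t_{j+1}}$-measurable and $\mathbb E_{t_{j-1}}\xi_j=0$. So the $\xi_j$ with even $j$ are martingale differences, and so are those with odd $j$.

Apply (B) to these two sums and Cauchy–Schwarz to $\sum_ja_je_j$. Bounding $\|a\|_{\ell^2}$ by Hölder's inequality and (4), we get
$$\|A_{k+1}-A_k\|_m\le C\tau^{(\beta-1)H+1/q'}|h|_{\beta,I}\,\big(\tau^H+\|e\|_{\ell^2}\big).\tag{7}$$
The intervals $[t_{j-1},t_{j+1}]$ with $j$ of one parity do not overlap. Therefore
$$\|e\|_{\ell^2}\le\sqrt2\,U_I(\theta)\qquad\text{and}\qquad\|e\|_{\ell^2}\le\sqrt2\,(2\tau)^HV_I(\theta).$$

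*Part (a).* Take $\beta=\alpha$. The right side of (7) is at most $C\tau^\varepsilon|h|_{\alpha,I}(|I|^H+U_I(\theta))$. Sum over $k$. Since $A_0$ is $\mathcal F_s$-measurable, $\|A-\mathbb E_sA\|_m\le2\|A-A_0\|_m$, and (a) follows.

*Part (b).* Take $\beta=\alpha-1$. The right side of (7) is at most $C\tau^\varepsilon|h|_{\alpha-1,I}(1+V_I(\theta))$. Sum over $k$. The remaining term is bounded by (H), Hölder's inequality and (1):
$$|A_0|\le C\int_s^t(r-s)^{(\alpha-1)H}\|h_r\|_{B^{\alpha-1}}\,dr\le C|I|^\varepsilon|h|_{\alpha-1,I}.\qquad\blacksquare$$

## 4. The a priori bound

We treat (P) and (MV) together by writing
$$D^i_t(h,X)=\operatorname{Av}\int_0^th_r(\mathbf X_r)\,dr .$$

- For (P), the *pairs* $\mathbf X$ are $(X^i,X^j)$ with $j\ne i$, and Av is the average over $j$.
- For (MV), the pair is $\mathbf X=(X^i(\omega),X^i(\omega'))$ on $(\Omega^2,(\mathcal F_t\otimes\mathcal F_t),\mathbb P\otimes\mathbb P)$, and Av is integration in $\omega'$. An event $\Gamma\subset\Omega$ is identified with $\Gamma\times\Omega$.

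Each pair has the form $\mathbf X=\mathbf X_0+\boldsymbol\theta+\mathbf W$, where $\mathbf W$ satisfies (N) in $\mathbb R^{2d}$. By Fubini's theorem, Av commutes with $\mathbb E_u$. By Jensen's inequality, the $L^m$ norm of an average is at most the largest $L^m$ norm of the quantities averaged. This also holds after conditioning on $\Gamma$.

Define $\delta$ by $C_0M\delta^\varepsilon=1/4$. Call $X$ *tame* if each $\theta^i$ is bounded in $L^m$ and $V_I(\theta^i)\le1$ whenever $|I|\le\delta$.

**Lemma 2.** *Every $m$-solution of (P) or (MV) with $|b|_\alpha<M$ is tame.*

**Proof.** Fix $I=[s,t]$ with $|I|\le\delta$, and $\Gamma\in\mathcal F_s$ with $\mathbb P(\Gamma)>0$. Let $U$ be the largest of the numbers $U_I(\theta^i)$, over all $i$ and over the two measures $\mathbb P$ and $\mathbb P(\cdot|\Gamma)$. Then $U<\infty$ by the definition of an $m$-solution. Indeed, $\|\theta^\circ_J\|_m\le2\|\theta_J\|_m$, and conditioning costs at most a factor $\mathbb P(\Gamma)^{-1/m}$.

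Work under either of the two measures. Every pair satisfies $U_I(\boldsymbol\theta)\le2U$. (For (MV) the second coordinate is never conditioned, which is why $U$ includes both measures.) For $J=[u,r]\subset I$ and smooth $h$, Lemma 1(a) gives
$$\|D^i(h,X)^\circ_J\|_m\le\frac{|h|_{\alpha,J}}{4M}\,\big(|I|^H+2U\big).\tag{8}$$

Let $b^n$ be as in the definition of a solution. By (8) with $h=b^n-b^{n'}$, the variables $D^i(b^n,X)^\circ_J$ converge in $L^m$ to some $\zeta$ with $\mathbb E_u\zeta=0$. The difference $\theta^i_r-\zeta$ is the limit in probability of $\mathbb E_uD^i_r(b^n,X)$, so it is $\mathcal F_u$-measurable. Hence $\zeta=(\theta^i)^\circ_J$, and
$$\|(\theta^i)^\circ_J\|_m\le\frac{|b|_{\alpha,J}}{4M}\,\big(|I|^H+2U\big).$$

Take $\operatorname{var}_I$, use (4), and maximise over $i$ and the two measures. This gives
$$U\le\frac{|b|_{\alpha,I}}{4M}|I|^H+\frac U2,\qquad\text{so}\qquad U\le\frac{|b|_{\alpha,I}}{2M}|I|^H .$$
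Since $\Gamma$ was arbitrary, $\|(\theta^i)^\circ_I\|_{m|s}\le|I|^H|b|_{\alpha,I}/(2M)$. This holds for every interval of length at most $\delta$, so (4) gives $V_I(\theta^i)\le1/2$. $\blacksquare$

We record two consequences.

First, let $X$ and $Y$ be tame, of the same type, and driven by the same noise. Let $\mathbf X,\mathbf Y$ be corresponding pairs and let $\lambda\in[0,1]$. The process $\lambda\mathbf X+(1-\lambda)\mathbf Y$ has noise $\mathbf W$. Because $V_I$ is a seminorm, its drift part has $V_I\le2$ when $|I|\le\delta$. For smooth $h$, Lemma 1(b) gives
$$\Big\|\int_Jh_r\big(\lambda\mathbf X_r+(1-\lambda)\mathbf Y_r\big)\,dr\Big\|_{m|\min J}\le C|J|^\varepsilon|h|_{\alpha-1,J}.\tag{9}$$
This holds for $|J|\le\delta$, and then for every $J$ by cutting it into at most $\lceil T/\delta\rceil$ pieces.

Second, **every $m$-solution with $|b|_\alpha<M$ satisfies (2).** Indeed, $R^i(h,X)_J$ is the limit in probability of $D^i(b^n-h,X)_J$. So (2) follows from (9) with $Y=X$ and Fatou's lemma. By (4), it implies
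$$[R^i(h,X)]\le C|b-h|_{\alpha-1}.\tag{10}$$

## 5. Stability

**Lemma 3.** *Let $X$ and $Y$ be tame, of the same type, and driven by the same noise. Let $h$ be smooth with $|h|_\alpha\le M$. Then*
$$\max_i\|X^i-Y^i\|_*\le C\big(\max_i\|X^i_0-Y^i_0\|_m+\rho\big),\qquad \rho=\max_i\big([R^i(h,X)]+[R^i(h,Y)]\big).$$

**Proof.** Assume that the right side is finite. Put $Z=X-Y$. For each pair, put
$$\mathbf Z=\mathbf X-\mathbf Y,\qquad \ell_r=\int_0^1\nabla h_r\big(\lambda\mathbf X_r+(1-\lambda)\mathbf Y_r\big)\,d\lambda,\qquad L_J=\int_J\ell_r\,dr .$$
Since $h_r(\mathbf X_r)-h_r(\mathbf Y_r)=\ell_r\mathbf Z_r$,
$$Z^i_J=\operatorname{Av}\int_J\ell_r\mathbf Z_r\,dr+R^i(h,X)_J-R^i(h,Y)_J.\tag{11}$$
The first term is bounded by $2\|h\|_\infty|J|$, so $[Z^i]<\infty$.

Apply (9) to $\nabla h$ and condition on $\mathcal F_{\min J}$. For every $\mathcal F_{\min J}$-measurable vector $\zeta$, this gives
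$$\|L_J\zeta\|_m\le C|J|^\varepsilon|h|_{\alpha,J}\,\|\zeta\|_m.\tag{12}$$

Let $J\subset I=[s,t]$. The Riemann sums $S_k=\sum_{K\in\pi_k(J)}L_K\mathbf Z_{\min K}$ converge pathwise to $\int_J\ell_r\mathbf Z_r\,dr$, since $\ell$ is bounded and $\mathbf Z$ is continuous. If $K^-$ and $K^+$ are the left and right halves of $K$, then
$$S_{k+1}-S_k=\sum_{K\in\pi_k(J)}L_{K^+}\mathbf Z_{K^-}.$$
The increment $\mathbf Z_{K^-}$ is $\mathcal F_{\min K^+}$-measurable. So (12), Cauchy–Schwarz and (4) give
$$\|S_{k+1}-S_k\|_m\le C(2^{-k}|J|)^{2\varepsilon}|h|_{\alpha,J}\,[\mathbf Z]_I .$$
We bound $S_0$ by (12) and $\|\mathbf Z_{\min J}\|_m\le\|\mathbf Z_s\|_m+|I|^\varepsilon[\mathbf Z]_I$. Summing over $k$,
$$\Big\|\int_J\ell_r\mathbf Z_r\,dr\Big\|_m\le C|J|^\varepsilon|h|_{\alpha,J}\big(\|\mathbf Z_s\|_m+|I|^\varepsilon[\mathbf Z]_I\big).$$

Insert this in (11), divide by $|J|^\varepsilon$ and take $\operatorname{var}_I$. With $z(s)=\max_i\|Z^i_s\|_m$, we obtain
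$$\max_i[Z^i]_I\le C_1\big(z(s)+|I|^\varepsilon\max_i[Z^i]_I\big)+\rho ,$$
where $C_1$ does not depend on $N$. If $C_1|I|^\varepsilon\le1/2$, then $\max_i[Z^i]_I\le2C_1z(s)+2\rho$. By (5),
$$\max_i\Big\|\sup_{r\in I}|Z^i_r|\Big\|_m\le C\big(z(s)+\rho\big).$$
Iterating over a fixed number of such intervals covering $[0,T]$ proves the lemma. $\blacksquare$

## 6. Proof of the theorem

Choose smooth $b^n$ with $|b^n-b|_\alpha\to0$ and $|b^n|_\alpha<M$.

**Part (v) and uniqueness.** We proved (2) for all $m$-solutions in Section 4. Let $X$ and $\tilde X$ be $m$-solutions with kernels $b$ and $\tilde b$ and the same noise. They are tame by Lemma 2. Apply Lemma 3 with $h=b^n$, bound both residuals by (10), and let $n\to\infty$. This gives (3). The case $m=2$, with equal kernels and equal initial data, is pathwise uniqueness.

**Existence.** For the smooth kernel $b^n$, Picard iteration on the bounded processes $\theta^i$ gives a classical strong solution $X^n$ of (P) or (MV). It is an $m$-solution for every $m$. By (3), the processes $X^n-X_0$ form a Cauchy sequence in $\|\cdot\|_*$ for every $m$. The resulting limit $X$ is continuous and adapted to the completed filtration of the data.

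For fixed smooth $h$, we have $R^i_t(h,X^n)\to R^i_t(h,X)$ in $L^m$, because $h$ is Lipschitz. Hence (2) passes from $(X^n,b^n)$ to $(X,b)$. Taking $h=b^n$ in (2) shows that $X$ is a solution. Taking $h=0$ and using (4) shows that it is an $m$-solution. This proves (i) and (ii).

For (MV), the Picard solution is a measurable function of $(X^i_0,W^i)$, and this function depends only on their law. So the $\bar X^i$ in (iii) are i.i.d. for smooth kernels, and hence also in the limit.

**Part (iii).** By (3), we may assume that $b$ is smooth. Each $\bar X^i$ is tame by Lemma 2. We may therefore regard $\bar X=(\bar X^1,\dots,\bar X^N)$ as a tame family of type (P). Its residual in the particle system is
$$R^i(b,\bar X)_J=\frac1{N-1}\sum_{j\ne i}\big(\mathbb E[A^{ij}\,|\,\bar X^i]-A^{ij}\big),\qquad A^{ij}=\int_Jb_r(\bar X^i_r,\bar X^j_r)\,dr .$$
Given the path $\bar X^i$, the summands are independent and centred, so they are martingale differences in $j$. By (B) and (9),
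$$\|R^i(b,\bar X)_J\|_m\le CN^{-1/2}|J|^\varepsilon|b|_{\alpha-1,J}.$$
Thus $[R^i(b,\bar X)]\le CN^{-1/2}$ by (4). The true particle system has residual zero and the same initial data. Lemma 3 with $h=b$ gives (iii).

**Part (iv).** Normalise $\|\varphi\|_{W^{1,\infty}}=1$. By (iii), it suffices to bound
$$\Phi_t=\frac1N\sum_{i=1}^N\big(\varphi(\bar X^i_t)-\mathbb E\varphi(\bar X^i_t)\big).$$
Put $\gamma=\min(\varepsilon,H)$. By (2) with $h=0$, together with $\|W^1_J\|_m\le C|J|^{\min(H,1)}$, we have $\|\bar X^1_J\|_m\le C|J|^\gamma$. Independence and (B) then give
$$\|\Phi_0\|_m\le CN^{-1/2},\qquad\|\Phi_J\|_m\le CN^{-1/2}|J|^\gamma .$$
By Jensen's inequality we may assume $m>1/\gamma$. The first inequality in (5) yields
$$\|\Phi\|_*\le CN^{-1/2}\Big(1+\sum_{k\ge0}2^{k(1/m-\gamma)}\Big)\le CN^{-1/2}.\qquad\blacksquare$$

## References

- **[AGRT]** L. Anzeletti, L. Galeati, A. Richard, E. Tanré, *On the density of singular SDEs with fractional noise and applications to McKean–Vlasov equations*, arXiv:2506.11900.
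- **[BCD]** H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.
- **[BLM]** O. Butkovsky, K. Lê, T. Matsuda, *Strong well-posedness and path-by-path uniqueness for fractional SDEs with integrable drifts*, arXiv:2611.16344.
- **[Bu]** D. L. Burkholder, *Distribution function inequalities for martingales*, Ann. Probab. 1 (1973).
- **[CG]** R. Catellier, M. Gubinelli, *Averaging along irregular curves and regularisation of ODEs*, Stochastic Process. Appl. 126 (2016).
- **[FHL]** P. Friz, A. Hocquet, K. Lê, *Rough stochastic differential equations*, arXiv:2106.10340.
- **[Ge]** M. Gerencsér, *Regularisation by regular noise*, Stoch. Partial Differ. Equ. Anal. Comput. 11 (2023).
- **[GG]** L. Galeati, M. Gerencsér, *Solution theory of fractional SDEs in complete subcritical regimes*, arXiv:2207.03475.
- **[GHM]** L. Galeati, F. A. Harang, A. Mayorcas, *Distribution dependent SDEs driven by additive fractional Brownian motion*, Probab. Theory Related Fields 185 (2023).
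- **[GLM]** L. Galeati, K. Lê, A. Mayorcas, *Quantitative propagation of chaos for singular interacting particle systems driven by fractional Brownian motion*, arXiv:2403.05454.
- **[Ha]** Y. Han, *Entropic propagation of chaos for mean field diffusion with $L^p$ interactions via hierarchy, linear growth and fractional noise*, preprint, 2022.
- **[Le]** K. Lê, *A stochastic sewing lemma and applications*, Electron. J. Probab. 25 (2020).
- **[Pi]** L. D. Pitt, *Local times for Gaussian vector fields*, Indiana Univ. Math. J. 27 (1978).
- **[Sz]** A.-S. Sznitman, *Topics in propagation of chaos*, Lecture Notes in Math. 1464, Springer, 1991.
- **[Yo]** L. C. Young, *An inequality of the Hölder type, connected with Stieltjes integration*, Acta Math. 67 (1936).
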